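\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\def\eps{\varepsilon}

\title{A short proof of the tiling theorem for\\ randomly perturbed dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph has a perfect $H$-tiling if its vertex set can be partitioned into copies of $H$. For every fixed graph $H$, Balogh, Treglown and Wagner~\cite{btw} found how many random edges must be added to a graph of linear minimum degree before such a tiling is likely to appear. We give a short proof of their theorem. We tile almost all of the random graph with a larger graph, built from $|H|+1$ copies of $H$, and let these tiles pick up the leftover vertices greedily. The only result we quote is Janson's inequality. The proof needs no Regularity lemma, no absorbing template and no second round of random edges.
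\end{abstract}
\begin{center}MSC2020: 05C35, 05C70, 05C80.\end{center}

\section{Introduction}
There are two classical reasons for a graph to contain a given spanning subgraph: the graph may have large minimum degree, or it may be random. Bohman, Frieze and Martin~\cite{bfm} showed that a little of each can suffice when neither is enough alone. They proved that an $n$-vertex graph of minimum degree at least $\alpha n$ asymptotically almost surely (a.a.s.)~becomes Hamiltonian once $c(\alpha)n$ random edges are added to it. Krivelevich, Kwan and Sudakov obtained results of the same kind for spanning trees of bounded degree~\cite{kks1}, and for matchings and cycles in hypergraphs~\cite{kks2}. Our subject is the corresponding theorem for \emph{perfect $H$-tilings}.

\subsection{Perfect tilings in dense graphs and in random graphs}
A family of pairwise vertex-disjoint copies of $H$ in a graph $G$ is an \emph{$H$-tiling}, and it is \emph{perfect} if no vertex of $G$ is left uncovered. The minimum degree that forces a perfect $H$-tiling was found for cliques by Hajnal and Szemer\'edi~\cite{hs}, and for all $H$, up to an additive constant, by K\"uhn and Osthus~\cite{ko}.

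In the binomial random graph $G_{n,p}$ the relevant parameter is
$$d^*(H):=\max\left\{\frac{e(H')}{|H'|-1}: H'\subseteq H,\ |H'|\geq 2\right\}.$$
Ruci\'nski~\cite{rucinski} showed that $H$-tilings covering almost all vertices appear at $n^{-1/d^*(H)}$. Covering the last few vertices is much harder. It costs an extra power of $\log n$ when $H$ is strictly balanced, by a theorem of Johansson, Kahn and Vu~\cite{jkv}, though Gerke and McDowell~\cite{gm} showed that there is no such cost when $H$ is nonvertex-balanced.

\subsection{Perfect tilings in randomly perturbed graphs}
In the presence of a graph of linear minimum degree the logarithm is never needed. The purpose of this paper is to give a simple proof of this fact.

\begin{theorem}[Balogh, Treglown and Wagner~\cite{btw}]\label{mainthm}
For each graph $H$ with $e(H)\geq 1$ and each $\alpha>0$ there exists $c=c(\alpha,H)>0$ with the following property. Suppose that $|H|$ divides $n$, that $G$ is a graph on $n$ vertices with $\delta(G)\geq \alpha n$, and that $p\geq cn^{-1/d^*(H)}$. Then a.a.s.~$G\cup G_{n,p}$ has a perfect $H$-tiling.
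\end{theorem}

We know of three earlier approaches to Theorem~\ref{mainthm}.
\begin{itemize}
\item The original proof~\cite{btw} combines Szemer\'edi's Regularity lemma with a tiling theorem of Koml\'os~\cite{komlos} and four rounds of random edges.
\item B\"ottcher, Montgomery, Parczyk and Person~\cite{bmpp} gave a simpler route, through a general embedding theorem. A first round of random edges provides a uniformly random almost perfect $H$-tiling. One shows that every vertex has a large `reservoir' of covered vertices with which it can be switched. A second round of random edges is then used to embed the missing tiles, with each vertex confined to a prescribed reservoir.
\item Nenadov and Pehova~\cite{np} gave a short proof by the absorbing method. They find many small absorbers and join them into one absorbing set along a robustly matchable bipartite graph, or `template', due to Montgomery~\cite{mont}. Chang, Han, Kohayakawa, Morris and Mota~\cite{chkmm} extended this approach to hypergraphs; see also~\cite{chms}.
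\end{itemize}
The last two approaches have consequences that we do not recover: the method of~\cite{bmpp} applies to other spanning subgraphs, and~\cite{np} shows that one outcome of $G_{n,p}$ serves all graphs $G$ at once.

Our proof takes the small absorber of~\cite{np} and \emph{tiles almost all of $G_{n,p}$ with it}. That tiling and the symmetry of $G_{n,p}$ are all we use about the random edges. In particular, we never look for a copy of $H$ across prescribed sets, and we construct neither reservoirs nor an absorbing set. The argument gives an exponentially small failure probability, and the explicit constant
$$c=\big(32\,h^{12}(2/\alpha)^{2h^2+2}\big)^{1/d^*(H)},\qquad\text{where } h:=|H|.$$

\subsection{Notation}
For a graph $G$, the numbers of vertices and edges are $|G|$ and $e(G)$, the minimum degree is $\delta(G)$, and the neighbourhood of a vertex $v$ is $N_G(v)$. All $n$-vertex graphs have vertex set $[n]:=\{1,\dots,n\}$, and the union of two of them is formed by uniting their edge sets. If $\pi$ is a permutation of $[n]$ and $\Gamma$ is a graph on $[n]$, then $\pi(\Gamma)$ is the graph with edges $\pi(x)\pi(y)$ for $xy\in E(\Gamma)$.

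\smallskip

Section~\ref{secover} recalls why Theorem~\ref{mainthm} is tight and describes the idea of the proof. Two lemmas are proved in Section~\ref{sectools}, and the theorem is deduced in Section~\ref{secproof}.

\section{Tightness and overview of the proof}\label{secover}
\subsection{An extremal example}
The following example from~\cite{btw} shows that the order of $p$ cannot be lowered when $\alpha<1/|H|$. Let $G$ be the complete bipartite graph on $[n]$ whose smaller class has size $\lceil\alpha n\rceil$. In a perfect $H$-tiling of $G\cup G_{n,p}$, at least $n/|H|-\lceil\alpha n\rceil=\Omega(n)$ tiles miss this class and therefore lie in $G_{n,p}$. Let $H'\subseteq H$ attain the maximum in the definition of $d:=d^*(H)$. If $p=o(n^{-1/d})$, then the expected number of copies of $H'$ in $G_{n,p}$ is at most $n(np^d)^{|H'|-1}=o(n)$. By Markov's inequality, a.a.s.~there is no perfect $H$-tiling.

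\subsection{Overview of the proof of Theorem~\ref{mainthm}}
Let $h:=|H|$. Take $h$ disjoint copies of $H$, the \emph{teeth}, and lay one more copy of $H$, the \emph{back}, across them so that it uses one vertex of each. We call the result a \emph{comb}. A comb is tiled by its teeth. It can also take in $h$ further vertices $v_1,\dots,v_h$, provided each $v_i$ is adjacent to the whole of the $i$th tooth: the $v_i$ replace the vertices of the back, and the back becomes a new tile.

Gluing copies of $H$ in this way does not increase $d^*$. So at the density given in Theorem~\ref{mainthm}, all but a tiny proportion of the vertices of $G_{n,p}$ can be covered by disjoint combs. By symmetry these combs lie in uniformly random positions relative to $G$. We queue up the leftover vertices in groups of $h$ and reveal the positions of the combs one at a time. Each comb can take in the group at the front of the queue with probability bounded away from zero, so the queue soon empties.

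The separate ingredients are known. The comb is the absorber in the proof of~\cite[Theorem~1.4]{np}, and we borrow its name from a related structure in~\cite{chms}. That it is no harder to find in a random graph than $H$ was observed in~\cite[Section~2]{chkmm}. Using symmetry to make an almost spanning subgraph uniformly random is an idea from~\cite{kks2} and~\cite{bmpp}, and in~\cite{bmpp} it is combined with switching vertices. Our contribution is to apply this idea to a tiling by combs, not by copies of $H$. Every tile needed at the end is then in place from the start, as the back of a comb.

\section{Two useful results}\label{sectools}
\subsection{Almost perfect tilings in random graphs}
We use Janson's inequality in the following form.

\begin{theorem}[see {\cite[Theorem 2.18(ii)]{jlr}}]\label{janson}
Let $\mathcal A$ be a non-empty family of non-empty subsets of $E(K_n)$, and let $0<p\leq 1$. Put
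$$\mu:=\sum_{A\in\mathcal A}p^{|A|}\qquad\text{and}\qquad \Delta:=\sum_{A\cap A'\neq\emptyset}p^{|A\cup A'|},$$
where the second sum is over ordered pairs $(A,A')\in\mathcal A^2$, including those with $A=A'$. Then the probability that $G_{n,p}$ contains no member of $\mathcal A$ is at most $\exp(-\mu^2/\Delta)$.
\end{theorem}

The next lemma is a form of Ruci\'nski's result~\cite{rucinski}. To keep the paper self-contained we give the standard proof (compare~\cite[Theorem~4.9]{jlr}).

\begin{lemma}\label{almost}
Let $F$ be a graph with $f$ vertices and at least one edge, let $d:=d^*(F)$ and let $0<\eps<1$. If $np^d\geq 2f^4/\eps^2$, then with probability at least $1-(2/e)^n$ there is an $F$-tiling in $G_{n,p}$ that leaves at most $\eps n$ vertices uncovered.
\end{lemma}
\begin{proof}
Fix $U\subseteq[n]$ with $|U|\geq\eps n$; as $p\leq 1$, the hypothesis gives $|U|\geq f$. Let $\mathcal A$ be the family of edge sets of copies of $F$ in the complete graph on $U$. Choose two injections $V(F)\to U$ independently and uniformly at random. The images $A,A'$ of $E(F)$ are independent uniform members of $\mathcal A$, so
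$$\Delta/\mu^2=\mathbb E\big[p^{-|A\cap A'|}\,\mathbf 1_{A\cap A'\neq\emptyset}\big].$$
The two images of $V(F)$ share exactly $j$ vertices with probability at most $\binom fj(f/|U|)^j\leq (f^2/(\eps n))^j$. In that case $A\cap A'$ is empty if $j\leq 1$, and $|A\cap A'|\leq d(j-1)$ otherwise. Writing $x:=f^2/(\eps np^d)\leq \eps/(2f^2)\leq 1/2$, we obtain
$$\frac{\Delta}{\mu^2}\leq\sum_{j=2}^f\left(\frac{f^2}{\eps n}\right)^jp^{-d(j-1)}=\frac{f^2}{\eps n}\sum_{j=2}^f x^{j-1}\leq \frac{f^2}{\eps n}\cdot 2x\leq\frac1n.$$
By Theorem~\ref{janson}, $U$ contains no copy of $F$ with probability at most $e^{-n}$. There are at most $2^n$ choices for $U$. So with probability at least $1-(2/e)^n$ each of them contains a copy of $F$, and then any maximal $F$-tiling is as required.
\end{proof}

\subsection{Combs}
Let $H$ be a graph with vertex set $[h]$ and at least one edge. The \emph{comb} of $H$ is the graph $F$ on $[h]\times[h]$ whose edges are
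$$(i,a)(i,b)\quad\text{and}\quad(a,1)(b,1),\qquad\text{for all } ab\in E(H)\text{ and } i\in[h].$$
Thus each \emph{tooth} $T_i:=\{i\}\times[h]$ spans a copy of $H$, and so does the \emph{back} $B:=[h]\times\{1\}$.

\begin{lemma}\label{comb}
The comb $F$ of $H$ has the following properties:
\begin{itemize}
\item[(i)] $F$ has a perfect $H$-tiling;
\item[(ii)] if we add new vertices $v_1,\dots,v_h$ to $F$ and join each $v_i$ to all of $T_i$, then the resulting graph has a perfect $H$-tiling;
\item[(iii)] $d^*(F)=d^*(H)$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), take the teeth. For (ii), take $B$ and the $h$ sets $(T_i\setminus B)\cup\{v_i\}$.

For (iii), let $d:=d^*(H)$. Suppose that a non-empty set $S\subseteq V(F)$ meets exactly $r$ teeth, in $s_1,\dots,s_r$ vertices respectively. Then $|S\cap B|\leq r$, so $S$ spans at most
$$d(s_1-1)+\dots+d(s_r-1)+d(r-1)=d(|S|-1)$$
edges. Hence $d^*(F)\leq d$, and equality holds because $F$ contains $H$.
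\end{proof}

\section{Proof of Theorem~\ref{mainthm}}\label{secproof}
We may assume that $\alpha<1$. Let $h:=|H|\geq 2$, let $F$ be the comb of $H$ and let $f:=|F|=h^2$. Define
$$\beta:=\left(\frac\alpha2\right)^f,\qquad \eps:=\frac{\alpha\beta}{8f},\qquad c:=\left(\frac{2f^4}{\eps^2}\right)^{1/d^*(H)}\qquad\text{and}\qquad t:=\left\lceil\frac{\alpha n}{4f}\right\rceil.$$
We take $n\geq 8f/\alpha$, so that
\begin{equation}\label{room}
\eps n+tf\leq \frac{\alpha n}{8}+\frac{\alpha n}{4}+f\leq \frac{\alpha n}{2}.
\end{equation}

Let $\Gamma$ be distributed as $G_{n,p}$, and let $\pi$ be a uniformly random permutation of $[n]$, independent of $\Gamma$. Then $\pi(\Gamma)$ is also distributed as $G_{n,p}$, so it suffices to tile $G\cup\pi(\Gamma)$.

By Lemma~\ref{comb}(iii) and Lemma~\ref{almost}, with probability at least $1-(2/e)^n$ the graph $\Gamma$ contains disjoint combs $F_1,\dots,F_k$ whose set $U$ of uncovered vertices has size at most $\eps n$. Fix such a $\Gamma$ and such combs, without looking at $\pi$. From now on only $\pi$ is random. By~\eqref{room} we have $k\geq t$. Since $h$ divides both $n$ and $f$, we have $|U|=hm$ for an integer $m\leq\eps n/2$.

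Reveal $\pi$ on $U$, split $\pi(U)$ into $m$ ordered $h$-tuples, and put these in a queue. Then perform the following step for $j=1,\dots,t$.
\begin{quote}
\emph{Step $j$.} Reveal $\pi$ on $V(F_j)$. If there is a tuple $(v_1,\dots,v_h)$ at the front of the queue, and $\pi$ maps the $i$th tooth of $F_j$ into $N_G(v_i)$ for every $i\in[h]$, then remove this tuple from the queue and \emph{assign} it to $F_j$.
\end{quote}
Call a step \emph{successful} if it assigns a tuple, or if the queue was already empty.

\begin{claim}\label{step}
Conditioned on everything revealed before it, each step is successful with probability at least $\beta$.
\end{claim}
\begin{proof}
Consider Step $j$. We may assume that some tuple $(v_1,\dots,v_h)$ is at the front of the queue. Reveal the images of the $f$ vertices of $F_j$ one by one. Each image is uniformly distributed over the vertices not yet used as images. By~\eqref{room} at most $\alpha n/2$ vertices have been used, so every $N_G(v_i)$ still has at least $\alpha n/2$ unused vertices. Hence, whatever the earlier images were, each vertex lands in the required neighbourhood with probability at least $\alpha/2$. All $f$ of them do so with probability at least $(\alpha/2)^f=\beta$.
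\end{proof}

\begin{claim}\label{empty}
With probability at least $1-e^{-\eps n/2}$, the queue is empty after Step $t$.
\end{claim}
\begin{proof}
Let $X_j$ be the number of successes among the first $j$ steps. Claim~\ref{step} gives $\mathbb E[2^{-X_j}]\leq(1-\beta/2)\,\mathbb E[2^{-X_{j-1}}]$, and so $\mathbb E[2^{-X_t}]\leq e^{-\beta t/2}\leq e^{-\eps n}$. If the queue never empties, then every success removed a tuple, and so $X_t<m$. By Markov's inequality this has probability at most $2^me^{-\eps n}\leq e^{-\eps n/2}$.
\end{proof}

Suppose that the queue is empty after Step $t$. Then the combs $\pi(F_1),\dots,\pi(F_k)$, each taken together with its assigned tuple if it has one, partition $[n]$. Each part has a perfect $H$-tiling in $G\cup\pi(\Gamma)$, by Lemma~\ref{comb}(ii) if it includes a tuple and by Lemma~\ref{comb}(i) if it does not. Therefore $G\cup G_{n,p}$ has a perfect $H$-tiling with probability at least $1-(2/e)^n-e^{-\eps n/2}$, which tends to $1$. \qed

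\end{document}
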